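\documentclass[conference, compsoc]{IEEEtran}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage[ruled, linesnumbered, vlined]{algorithm2e}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\def\val{\textsc{val}}
\def\lab{\textsc{label}}
\def\stamp{\textsc{stamp}}
\def\rank{\textsc{rank}}
\def\level{\textsc{level}}
\def\first{\textsc{first}}
\def\low{\textsc{low}}
\def\own{\textit{own}}
\def\lead{\textit{lead}}
\def\newv{\textit{new}}
\def\unif{\textit{uniform}}
\def\early{\textit{early}}
\def\drop{\textit{drop}}
\def\nextl{\textit{next}}
\def\compute{\textit{compute}}

\begin{document}

\title{Optimal Stability, Time and Memory for Consensus\\ in Unknown and Anonymous Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study consensus among $n$ anonymous, crash-prone processes that do not know $n$, when every round has a source whose message reaches everybody on time. Consensus was known to be solvable if the source eventually stays the same forever. We show that a single period of $n$ rounds with the same source suffices. This is exactly optimal, even for processes that have identifiers and know $n$. A second algorithm decides within $n+18$ rounds of stabilization and stores one value and $O(\log n)$ bits. Its time is optimal up to the additive constant, and we prove that deciding within $n+O(1)$ rounds requires $\log_2 n-O(1)$ bits. A third algorithm decides within $8n$ rounds with one value and $O(1)$ bits.
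\end{abstract}

\section{Introduction}

Processes that are numbered from $1$ to $n$ can take turns as a coordinator. If one of them is heard by everybody for long enough, then its turn comes within $n$ rounds and it can impose its value. In an anonymous network of unknown size there is no such schedule. A process does not even know whether a message that equals its own has been sent by others too.

Delporte-Gallet, Fauconnier and Tielmann \cite{DFT} showed that consensus is nevertheless possible in these networks, for any number of crashes. Their moving source environment (MS) provides in each round a process whose message everybody receives on time. This alone is too weak. Their main result \cite[Theorem 2]{DFT} is a consensus algorithm for the eventually stable source environment (ESS), where from some round on one process is a source forever. The algorithm tells processes apart by the histories of their proposals. These histories grow without bound, and no bound on the decision time is given.

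In this paper we determine how long the source has to be stable, how fast the processes can decide, and how much memory they need for this. All our algorithms are deterministic and anonymous, use no information about the number $n$ of processes, and tolerate any number of crashes.

We first show that $n$ consecutive rounds with a common source, occurring once and at an unknown time, suffice for consensus in MS (Theorem~\ref{thm:window}). With $n-1$ rounds, consensus is impossible even with identifiers and known $n$ (Theorem~\ref{thm:nowindow}). Hence anonymity and ignorance of $n$ do not cost a single round of stability.

This first algorithm may need $2n$ further rounds to decide. Our second algorithm decides within $n+18$ rounds from the beginning of the stable period. Its states and messages consist of one value and $O(\log n)$ bits, however late stabilization occurs (Theorem~\ref{thm:fast}). If $8n$ rounds are acceptable, then one value and a constant number of bits are enough (Theorem~\ref{thm:finite}). In particular, finite automata solve binary consensus in ESS.

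Finally, we prove that an algorithm with $K$ local states needs at least $n-1+\max(1,n/K)$ rounds (Theorem~\ref{thm:memory}). Thus the time of the second algorithm is optimal up to an additive constant and, for binary values, its memory is optimal up to a constant factor among all algorithms that decide within $n+O(1)$ rounds.

The three algorithms are instances of one construction. It is a queue that replaces the rotating coordinator and advances by one process per round on average, although several processes may occupy the same position in it.

\subsection{Related work}

The round framework used in \cite{DFT} is GIRAF, due to Keidar and Shraer \cite{KS}. They prove a lower bound linear in $n$ on the decision time in an eventual source model with identifiers. A run with the same source from the first round on is a synchronous run in which up to $n-1$ processes commit send omissions. For such failures without unique identifiers see \cite{DFTr}, and for mobile failures that become stationary see \cite{GZ}.

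Tight bounds on stability periods and decision times are known for directed dynamic networks \cite{BRS,SWS,WSS}. These works use identifiers, and they require that the whole root component of the communication graph keeps the same members. A stable source does not provide this, because the set of processes with a path to the source may change in every round. Charron-Bost and Moran \cite{CM} treat anonymous dynamic networks of unknown size, but for stabilizing consensus, where no process has to decide irrevocably. Lemma~\ref{lem:turn} shares with their MinMax algorithms the idea of taking a maximum of minima. Our decision rule follows the commit-adopt pattern \cite{Gafni}.

Lemma~\ref{lem:mobile} and Theorem~\ref{thm:nowindow} adapt the mobile failure argument of Santoro and Widmayer \cite{SW} (see also \cite{MR,Volzer}). We include them for completeness. To our knowledge, the three upper bounds and the dependence on $K$ in Theorem~\ref{thm:memory} are new.

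\section{Model and Definitions}

We use the model of \cite{DFT}. There are $n$ processes, which run the same deterministic program and have no identifiers. They communicate by a reliable broadcast whose messages can be late. Any number of them may crash.

\subsection{Consensus}

Each process starts with a value from a totally ordered set and decides at most once. We require:
\begin{description}[\IEEEsetlabelwidth{Termination:}]
\item[Validity:] Only initial values are decided.
\item[Termination:] A process that never crashes decides.
\item[Agreement:] All decisions are equal.
\end{description}

\subsection{Rounds}

Processes go through rounds $k=1,2,\dots$, not necessarily at the same pace. In round $k$, a process broadcasts a message and later calls $\compute$, which yields its next message. Let $M$ be the set of round $k$ messages that it has received before this call. The set $M$ contains its own message and reveals neither senders nor multiplicities. We say that the process \emph{hears} the senders of these messages in round $k$. Our algorithms ignore late messages. Our lower bounds also cover algorithms that use them.

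Processes continue to run after they have decided. They may instead halt, as in \cite{DFT}; see the remark after Theorem~\ref{thm:fast}.

\subsection{Environments}

A process is a \emph{source} in round $k$ if every process that completes round $k$ hears it in this round.\footnote{The definition of a timely link in \cite{DFT} mentions only correct receivers. We use the form on which the proofs of \cite{DFT} rely; see Lemma 1 and Theorem 4 there.}
\begin{itemize}
\item In MS, every round has a source.
\item In SS$(w)$, every round has a source, and some process is a source in $w$ consecutive rounds.
\item In ESS, every round has a source, and some process is a source in all rounds from some round $g$ on.
\end{itemize}
Every run of ESS belongs to SS$(w)$ for all $w$. An algorithm \emph{decides within $T$ rounds} in ESS if, for every such $g$, all processes that never crash decide by round $g+T-1$. All runs below belong to MS.

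In the analysis of our algorithms we may assume that nobody crashes. Indeed, we can let a crashed process continue virtually. In each round that it did not complete, it hears itself and a source of that round, and the messages that it did not really send are heard by nobody else. This preserves all real steps and the sources that the environment promises.

\section{An anonymous queue} \label{sec:queue}

Algorithm~\ref{alg:queue} orders the processes by labels. A process that finds nobody in front of itself takes its turn: it goes to the back of the queue and announces its value in the next round. Several processes may do so at once, since they need not hear each other. But they all hear the source. Therefore, when the source takes its turn, it is the last of them in the queue, and the receivers prefer the announcement of the last.

\subsection{Implementation}

A message is the state of its sender. Its \emph{ticket} is the triple $(\lab,\stamp,\val)$, and tickets are ordered lexicographically. Its \emph{rank} is $\bot$, a ticket or $\top$, where $\bot$ is below and $\top$ is above all tickets. A message whose rank is not $\bot$ is an \emph{announcement}.

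An instance of the algorithm specifies the ordered set of labels, a common initial label, two conditions $\early()$ and $\drop()$, and a function $\nextl()$ that returns a label greater than the current one. It may add variables, which are updated at the end of $\compute$.

\begin{algorithm}[htb]
{\small
\SetKwFor{On}{on}{do}{end}
\On{initialization}{
 $\val:=$ initial value; $\lab:=$ initial label\;
 $\stamp:=0$; $\level:=0$; $\rank:=\bot$\;
 \Return{the state}\;
}
\On{$\compute(k,M)$}{
 \If{undecided and all $m\in M$ have rank $\top$}{\textbf{decide} $\val$\;}
 $\own:=(\lab,\stamp,\val)$\;
 $\lead:=$ the least ticket in $M$\;
 $\unif:=(\forall m\in M:\ m.\val=\val)$\;
 \eIf{$\unif$}{$\level:=1+\min_{m\in M}m.\level$\;}{$\level:=0$\;}
 \eIf{$M$ contains an announcement}{
  $\newv:=$ the value of one of greatest rank\;}{
  $\newv:=\lead.\val$\;}
 \If{$\newv\neq\val$}{
  \eIf{$M$ contains no announcement and $\lead.\lab=\lab$}{
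   $\stamp:=\lead.\stamp$\;}{
   $\stamp:=-k$\;}
 }
 \uIf{$\unif\wedge(\lead.\lab=\lab\vee\early())$}{$\rank:=\top$\;}
 \uElseIf{$\lead=\own\wedge\newv=\val$}{$\rank:=\own$\;}
 \Else{$\rank:=\bot$\;}
 $\val:=\newv$\;
 \If{$\rank\neq\bot\vee\drop()$}{
  $\lab:=\nextl()$; $\stamp:=-k$\;}
 \Return{the state}\;
}
}
\caption{The generic queue algorithm.}
\label{alg:queue}
\end{algorithm}

A process \emph{passes} in round $k$ if it sets $\rank\ne\bot$ in this round, and it \emph{moves} if it changes its label. It \emph{drops} if it moves without passing. A process that passes keeps its value. Unless $\early()$ holds, it has heard no label smaller than its own.

\subsection{Analysis}

The value, label or ticket of a process \emph{in round $k$} is the one in its round $k$ message. A process is \emph{uniform in round $k$} if it computes $\unif=\textbf{true}$ there. The system is \emph{unanimous} if all processes have the same value. Values are only copied, so unanimity lasts forever.

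\begin{lemma} \label{lem:safety}
Announcements of the same round and rank carry the same value. Every instance satisfies validity and agreement. If the system is unanimous at the start of a round in which everybody passes, then everybody has decided after the next round.
\end{lemma}
\begin{IEEEproof}
A rank that is a ticket contains the announced value. The senders of rank $\top$ were uniform in the previous round, so they all have the value that a source had in that round.

Validity holds because values are only copied. Let $k$ be the first round with a decision. A process that decides in round $k$ decides the common value $v$ of the messages of rank $\top$, and the message of the source is one of them. Hence everybody has the value $v$ after round $k$, which gives agreement. In the last claim, everybody passes with rank $\top$.
\end{IEEEproof}

\begin{lemma} \label{lem:turn}
If $s$ is a source in rounds $k$ and $k+1$ and passes in round $k$, then the system is unanimous after round $k+1$.
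\end{lemma}
\begin{IEEEproof}
Let $t$ and $v$ be the ticket and the value of $s$ in round $k$. Every process that passes in round $k$ has heard $s$. So it has either rank $\top$ and value $v$, or a rank at most $t$. The rank of $s$ is $t$ or $\top$. Thus the greatest rank that any process receives in round $k+1$ is $t$ or $\top$, and it comes with $v$.
\end{IEEEproof}

\begin{definition}
The \emph{least ticket} of a round is the least ticket among all processes in this round. A round is \emph{calm} if all announcements sent in it carry the value of its least ticket.
\end{definition}

A round without announcements is calm. In a calm round, every holder of the least ticket passes, and if a source is such a holder, then the system becomes unanimous. The stamps serve only for the next lemma.

\begin{lemma} \label{lem:succ}
Let $p$ hold the least ticket of round $k$, with value $w$. Let $\mu$ be a label such that at least two processes have labels at most $\mu$ in round $k$. Assume that $p$ moves to a label above $\mu$, that none of the others among them moves, and that each of these others is uniform if it hears an announcement with a value different from $w$. Then the least ticket of round $k+1$ has the value $w$.
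\end{lemma}
\begin{IEEEproof}
Let $t$ be the least ticket of the processes other than $p$, and let $q\neq p$ hold it. Then $q$ does not move. If $q$ is uniform, it has therefore heard a smaller label. So it has heard $p$, and its value is $w$. If $q$ is not uniform, it adopts $w$ from an announcement or hears no announcement. In the latter case its $\lead$ is not $t$, since it does not pass, so its $\lead$ is the ticket of $p$. In all cases $q$ ends the round with the value $w$. Its new ticket is at most $t$, because it is unchanged, has the stamp $-k$, or is the old ticket of $p$.

The label of $q$ is the least label of round $k+1$. Let $u$ have this label and a value different from $w$ in round $k+1$. Then $u$ did not move in round $k$. If it kept its value, it kept its ticket, which is at least $t$. Otherwise it was not uniform, so it heard no announcement, and its $\lead$ was not the ticket of $p$. This $\lead$ lies between $t$ and the old ticket of $u$. Hence it has the label of $u$ and becomes the new ticket of $u$. In both cases the new ticket of $u$ is at least $t$ and differs from that of $q$, so it is not the least.
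\end{IEEEproof}

We now measure the progress of the queue. Fix a label $\lambda$. A process is \emph{behind} if its label exceeds $\lambda$. Let $B_k$ be the number of processes that are behind in round $k$, and let
\[
P_k=\begin{cases}B_k&\text{if round $k$ is calm,}\\ B_k-1&\text{otherwise.}\end{cases}
\]
An \emph{intruder} of round $k$ is a process that is behind in round $k$ and passes in it.

\begin{lemma} \label{lem:progress}
Let $s$ be a source in round $k$ that is not behind.
\begin{enumerate}
\item If $P_k\ge n-1$, then the system is unanimous after round $k$.
\item Assume that $s$ does not move in round $k$ and that all moves of this round lead to labels above $\lambda$. Then $P_{k+1}\ge P_k+1$, or else round $k$ is \emph{spoiled}. This means that it has an intruder, that $P_{k+1}=P_k$, and that the announcements of round $k+1$ whose value differs from that of the least ticket are exactly those of the intruders of round $k$.
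\end{enumerate}
\end{lemma}
\begin{IEEEproof}
If $P_k\ge n-1$, then the round is calm and everybody except $s$ is behind. So $s$ holds the least ticket, which proves the first claim.

For the second claim, note that an intruder hears the smaller label of $s$. It is therefore uniform, and all intruders have the value of $s$.

Suppose that round $k$ is not calm. If $B_{k+1}>B_k$, then $P_{k+1}\ge P_k+1$. Otherwise only intruders pass. Then either round $k+1$ is calm and $P_{k+1}=P_k+1$, or round $k$ is spoiled.

Suppose that round $k$ is calm. A holder $p$ of the least ticket passes. It is not behind and differs from $s$. If $B_{k+1}\ge B_k+2$, we are done. Otherwise $B_{k+1}=B_k+1$, and by Lemma~\ref{lem:succ} with $\mu=\lambda$, the announcement of $p$ carries the value of the least ticket of round $k+1$. All other announcements come from intruders. Again, either round $k+1$ is calm and $P_{k+1}=P_k+1$, or round $k$ is spoiled.
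\end{IEEEproof}

So without intruders, the potential $P_k$ rises in every round. On the other hand, a process decides only when everybody it hears has just passed. The condition $\early()$ brings this about, and the next two sections show how to make up for the rounds that it spoils.

\begin{definition}
A process is \emph{clean on $[j,k]$}, for $j\le k$, if its $\level$ after round $k$ is at least $k-j+1$.
\end{definition}

Such a process is uniform in rounds $j,\dots,k$, so it has the same value in rounds $j,\dots,k+1$. If $j<k$, then every process that it hears in round $k$ is clean on $[j,k-1]$.

\begin{lemma} \label{lem:chain}
Let $j\le a\le b$. Let $s$ be clean on $[j,b]$ and have the label $\lambda$ in round $b+1$, and let all moves in rounds $a,\dots,b$ lead to labels above $\lambda$. Then $b-a+1$ processes have pairwise different labels below $\lambda$ in round $a$. They are uniform in rounds $j,\dots,a-1$ and have the value of $s$ in rounds $j,\dots,a$.
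\end{lemma}
\begin{IEEEproof}
Put $c_{b+1}=s$. For $k=b,\dots,a$, suppose that $c_{k+1}$ is clean on $[j,k]$ and has a label at most $\lambda$ in round $k+1$. Then it has not moved in rounds $a,\dots,k$. As it is uniform in round $k$ and does not pass, it hears a process $c_k$ with a smaller label and the same value. If $k>j$, then $c_k$ is clean on $[j,k-1]$. The label of $c_k$ in round $k$ is below $\lambda$, so it is also its label in round $a$. The processes $c_a,\dots,c_b$ are as required.
\end{IEEEproof}

\section{Implementing consensus with $n$ stable rounds} \label{sec:window}

Our first instance lets two neighboring groups of the queue pass together if they have seen only one value since their previous turns. Once the system is unanimous, this merges all groups into one. Before that, a merge may spoil a round, and we recover this round by letting overtaken processes drop to the back.

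\subsection{Implementation}

A label is a pair of a round number and a rank, and labels are ordered lexicographically. The recursion between labels and tickets is well founded, since a new label contains only a label created earlier. The initial label is $(0,\bot)$. An additional variable $\first$, initially $(0,\bot)$, is set to $\lead.\lab$. In round $k$:
\begin{itemize}
\item $\early()$ holds if, for some $j$, we have $\lab=(j+1,\top)$, $\lead.\lab=(j,\top)$ and $\level\ge k-j+1$.
\item $\drop()$ holds if the process is not uniform and some announcement $m\in M$ has $m.\first>\lab$.
\item $\nextl()$ is $(k,\rank)$ if the process passes, and $(k-1,\bot)$ if it drops.
\end{itemize}
The labels of round $k$ are at most $(k-1,\top)$, so the fields $\first$ of its announcements are at most $(k-2,\top)$. Thus every move increases the label.

\subsection{Analysis}

\begin{lemma} \label{lem:window}
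If $s$ is a source in rounds $g,\dots,h$, where $h=g+n-1$, then the system is unanimous after round $h$.
\end{lemma}
\begin{IEEEproof}
Assume that it is not. Then $n\ge2$, and by Lemma~\ref{lem:turn}, $s$ does not pass in rounds $g,\dots,h-1$. It does not drop in rounds $g+1,\dots,h$ either, because the announcers of these rounds have heard $s$ one round earlier. It may drop in round $g$.

Let $\lambda$ be the label of $s$ in round $g+1$. Then $\lambda\le(g-1,\top)$. All passes of round $g$ and all moves of later rounds lead to labels above $\lambda$. So the second part of Lemma~\ref{lem:progress} applies to rounds $g+1,\dots,h-1$, and its first part gives
\begin{equation} \label{eq:small}
P_h\le n-2 .
\end{equation}

\textbf{Claim 1:} If round $g$ has an announcement, then some announcer is behind in round $g$.

Let $\rho$ be the greatest rank in round $g$. A sender of $\rho$ has the label $(g-1,\rho)$. The rank of $s$ is smaller than $\rho$, since otherwise everybody adopts the value of $s$. If $s$ announces in round $g$, it cannot drop, and $\lambda=(g-1,\rho')$ with $\rho'<\rho$. If it does not announce, then $\lambda\le(g-1,\bot)$. This proves the claim.

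Let $Z$ be the set of intruders of rounds $g,\dots,h-1$.

\textbf{Claim 2:} If $Z\ne\emptyset$, then for some $j$ with $1\le j\le g-2$, in round $g$ the process $s$ has the label $(j,\top)$ and all members of $Z$ have the label $(j+1,\top)>\lambda$. Each member of $Z$ intrudes only once. Moreover, $s$ and the members of $Z$ have one common value $v$ in rounds $j,\dots,g$.

Let $z$ intrude in round $k$. It hears the smaller label of $s$, so it satisfies $\early()$ for some $j$. Then $k\ge j+2$, $z$ is clean on $[j,k]$, and $s$ is clean on $[j,k-1]$ with the same value. The label of $s$ in round $k$ is at least $(j,\top)$ and less than $(j+1,\top)$. A label strictly between these two is obtained only by a non-uniform process, which passes in round $j+1$ or drops in round $j+2$. As $s$ is uniform in rounds $j,\dots,k-1$, its label in round $k$ is $(j,\top)$. This label does not result from a drop, so $s$ has it in round $g$ as well. Hence $j$ is the same for all intrusions, and $1\le j\le g-1$. If $j=g-1$, then $s$ announces with rank $\top$ in round $g$ and the system becomes unanimous. So $j\le g-2$. The process $z$ holds the label $(j+1,\top)$ exactly in rounds $j+2,\dots,k$, and the claim follows.

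In particular, the members of $Z$ are behind in round $g$, and at most $|Z|$ of the rounds $g,\dots,h-1$ have an intruder.

\textbf{Case 1:} $Z=\emptyset$ or $g\ge j+3$. Then no member of $Z$ announces in round $g$. We show that $P_{g+1}\ge|Z|+1$, or that round $g$ has an intruder and $P_{g+1}\ge|Z|$.

If round $g$ has no announcement, then it is calm, nobody drops in it, and $P_g\ge|Z|$. So Lemma~\ref{lem:progress} applies to round $g$ and gives the assertion. Otherwise $B_g\ge|Z|+1$ by Claim 1, and thus $P_{g+1}\ge|Z|$. If round $g$ has no intruder, then either $B_{g+1}>B_g$, or nobody passes and round $g+1$ is calm. In both cases $P_{g+1}\ge|Z|+1$.

Each of the $n-2$ rounds $g+1,\dots,h-1$ raises the potential unless it has an intruder, and none lowers it. So $P_h\ge n-1$, which contradicts (\ref{eq:small}).

\textbf{Case 2:} $Z\ne\emptyset$ and $g=j+2$. The label $(g-2,\top)$ of $s$ is too large for a drop in round $g$. So $\lambda=(j,\top)$, and drops in round $g$ also lead above $\lambda$. Lemma~\ref{lem:progress} now applies to all $n-1$ rounds $g,\dots,h-1$. Since $P_g\ge|Z|-1$, it gives $P_h\ge n-2$. By (\ref{eq:small}), all estimates are tight:
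\begin{itemize}
\item Round $g$ is not calm, and exactly the members of $Z$ are behind in it.
\item Exactly $|Z|$ rounds are spoiled, and every other round raises the potential by exactly one.
\end{itemize}
Let $f$ be the last of these rounds that has an intruder. It is spoiled, so round $f+1$ is not calm, and $P_{f+1}=f-g$. Therefore
\begin{equation} \label{eq:behind}
B_{f+1}=f-g+1 .
\end{equation}
All announcers of round $g$ are behind, so they belong to $Z$ and have the value $v$. Let $y$ hold the least ticket of round $g$. As this round is not calm, the value of $y$ in it is not $v$.

Suppose first that $f=g$. By (\ref{eq:behind}), no process outside $Z$ moves in round $g$. Since $y$ does not pass, it hears an announcement, and it takes the value $v$ and the stamp $-g$. A process with the label of $y$ that ends the round with another value has heard no announcement and no smaller label, so its stamp is greater than $-g$. Hence the least ticket of round $g+1$ has the value $v$ of the intruder. This is impossible, since round $g$ is spoiled.

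So $f>g$. The process $s$ is clean on $[j,f-1]$. By Lemma~\ref{lem:chain}, there is a set $C$ of $f-g$ processes that have labels below $\lambda$ in round $g$, are uniform in rounds $j$ and $j+1$, and have the value $v$ in rounds $g-1$ and $g$. In particular $y\notin C$.

We find one more process with a label below $\lambda$. A label $(j,\rho)$ with $\rho<\top$ is obtained only by a process that is not uniform in round $j$ or $j+1$. So the labels of $C$ in round $g$ have a first component less than $j$, and so does the label of $y$. Hence $y$ neither announces nor passes in round $g-1=j+1$. The value that it has in round $g$ was therefore selected in round $g-1$ from the message of a process $d\ne y$. The value of $d$ in round $g-1$ is not $v$, so $d\notin C\cup Z$. Nor does $d$ have the label $\lambda$ in round $g$: all holders of this label announced with rank $\top$ in round $g-1$, as $s$ did, and had the value $v$ then by Lemma~\ref{lem:safety}.

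Thus $C\cup\{y,d\}$ consists of $f-g+2$ processes with labels below $\lambda$ in round $g$. Counting also $s$ and a member of $Z$, we get $n\ge f-g+4$, so $f+1<h$. By (\ref{eq:behind}) and $Z\neq\emptyset$, at most $f-g$ members of $C\cup\{y,d\}$ move in rounds $g,\dots,f$. So at least two processes have labels below $\lambda$ in round $f+1$.

Let $p$ hold the least ticket of round $f+1$, with value $w$, and let $\mu<\lambda$ be the least label of the other processes. Since round $f$ is spoiled, every announcement with a value different from $w$ comes from an intruder of round $f$, and so has $\first=\lambda$. A process with a label at most $\mu$ that hears such an announcement is therefore uniform or moves. In particular, $p$ moves: if it hears such an announcement, it is not uniform, and otherwise it passes.

If a second process that is not behind moves, then $P_{f+2}\ge B_{f+1}+1$. Otherwise only $p$ can pass, because round $f+1$ has no intruder. Then round $f+2$ is calm. This is clear if $p$ drops, and it follows from Lemma~\ref{lem:succ} if $p$ passes. So in every case
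\[
P_{f+2}\ge B_{f+1}+1=P_{f+1}+2 .
\]
But no round raises the potential by more than one. This contradiction completes the proof.
\end{IEEEproof}

\begin{theorem} \label{thm:window}
This instance, which does not depend on $n$, implements consensus among $n$ processes in SS$(n)$ for every $n$. If the $n$ rounds with a common source begin in round $g$, then every process that never crashes decides by round $g+3n-1$.
\end{theorem}
\begin{IEEEproof}
Validity and agreement follow from Lemma~\ref{lem:safety}. A single process decides in round $2$, so let $n\ge2$. By Lemma~\ref{lem:window}, the system is unanimous after round $u=g+n-1$. For every $k>u$, all processes are clean on $[u+1,k]$. In round $k$, nobody drops and all holders of the least label pass. Hence everybody passes in one of the rounds $u+1,\dots,u+n$.

In a round $k\ge u+n+1$, all labels therefore have the form $(i,\top)$ with $u<i<k$. If $(j,\top)$ is the least, then all holders of $(j,\top)$ and of $(j+1,\top)$ pass. So everybody passes if $k-j\le2$, and otherwise the difference $k-j$ is smaller in the next round. In round $u+n+1$, this difference is at most $n$. Thus all processes pass together by round $u+2n-1$, and they decide by round $u+2n$.
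\end{IEEEproof}

\section{Implementing consensus in $n+O(1)$ rounds} \label{sec:fast}

To decide sooner, we let all sufficiently clean processes pass in every seventh round. Each such attempt may spoil a round. We pay for it in advance, by clearing five positions of the queue in four rounds.

\subsection{Implementation}

Labels are integers, initially $0$. An additional variable $\low$, initially empty, is set to the five smallest distinct labels in $M$, or to all of them if there are fewer. We call it the \emph{list} of the process. A label \emph{fits} a list if fewer than five elements of the list are smaller than it. Congruences are modulo $7$. In round $k$:
\begin{itemize}
\item $\early()$ holds if $k\equiv0$ and $\level\ge7$. It also holds if $k\equiv5$, $\level\ge5$ and $\lab$ fits $m.\low$ for all $m\in M$.
\item $\drop()$ holds if $k\equiv5$ or $k\equiv0$, and for some $m\in M$, $\lab$ fits $m.\low$ but does not belong to it.
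\item $\nextl()$ is $k$.
\end{itemize}
If a process hears a label in round $k-1$, and this label fits the list that the process sends in round $k$, then the label belongs to this list.

\subsection{Analysis}

\begin{lemma} \label{lem:fast}
If $s$ is a source in rounds $g,\dots,h$, where $h=g+n+3$, then the system is unanimous after round $h$.
\end{lemma}
\begin{IEEEproof}
Assume that it is not. By Lemma~\ref{lem:turn}, $s$ does not pass in rounds $g,\dots,h-1$. Let $k$ with $g<k\le h$ be a round in which drops are possible. They are impossible in round $k-1$, so everybody has heard the present label of $s$ in that round, and $s$ does not drop in round $k$. Let $\lambda\le g$ be the label of $s$ in round $g+1$. Lemma~\ref{lem:progress} applies to the $n+2$ rounds of $I=\{g+1,\dots,h-1\}$.

\textbf{Claim 1:} At most one round $k\equiv5$ in $I$ has an intruder.

Let $k$ be the first such round, and let $L$ be the list that $s$ sends in it. The label of the intruder exceeds $\lambda$ and fits $L$. So all labels up to $\lambda$ fit $L$. Since $s$ heard its own label $\lambda$ in round $k-1$, we have $\lambda\in L$, and at most three elements of $L$ are below $\lambda$. Every process with a label below $\lambda$ that is not in $L$ moves in round $k$. From then on, at most three labels below $\lambda$ are in use. An intruder in a later round $k'\equiv5$ of $I$ would imply that $s$ is clean on $[k'-4,k'-1]$. Then Lemma~\ref{lem:chain} would give four such labels in round $k'-4>k$, a contradiction.

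\textbf{Claim 2:} If a round $k\equiv0$ in $I$ with $k\ge g+4$ has an intruder, then $P_{k+1}\ge P_{k-3}+4$.

The intruder hears $s$, so $s$ is clean on $[k-6,k-1]$. Let $S$ be the set of the five smallest labels in use in round $k-3$, or of all of them if there are fewer. Each of them fits every list sent in round $k-2\equiv5$. So a process that is clean on $[k-6,k-2]$ and has a label in $S$ in round $k-2$ passes in that round. As $s$ does not pass, $\lambda\notin S$. Therefore $S$ consists of five labels below $\lambda$.

In round $k-1$, the process $s$ hears only processes that are clean on $[k-6,k-2]$. Their labels are by then greater than $\max S$. So every label in $S$ fits the list that $s$ sends in round $k$ and does not belong to it. All remaining holders of these labels move in round $k$. Hence $B_{k+1}\ge B_{k-3}+5$, which proves the claim.

The groups of four rounds $k-3,\dots,k$ in Claim 2 are disjoint and lie in $I$. Outside them, at most two rounds of $I$ have an intruder: one round $k\equiv5$, and one round $k\equiv0$ with $k\le g+3$. Since $P_{g+1}\ge-1$, we obtain
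\[
P_h\ge-1+(n+2)-2=n-1 .
\]
By Lemma~\ref{lem:progress}, the system is unanimous after round $h$, a contradiction.
\end{IEEEproof}

\begin{lemma} \label{lem:age}
In every run of MS, every message of round $k$ satisfies $k-7(n+1)\le\lab\le-\stamp\le k$.
\end{lemma}
\begin{IEEEproof}
The last two inequalities hold initially and are preserved, because stamps are copied only between holders of the same label.

Let $r\equiv5$, and let $\mu$ be the least label of round $r-1$. We show that a holder of $\mu$ moves in round $r-1$ or $r$. Otherwise, a holder $p$ of the least ticket of round $r$ has the label $\mu$ and does not pass. So it hears an announcement. The sender passed in round $r-1$, so its label was greater than $\mu$. As $\early()$ is false in that round, the sender heard no label smaller than its own. Its list thus contains only labels above $\mu$, and $p$ drops, a contradiction.

Consequently, as long as a label $t$ is in use, each such pair of rounds after round $t$ reduces the number of processes with a label at most $t$. This number is at most $n$, which gives the first inequality.
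\end{IEEEproof}

\begin{theorem} \label{thm:fast}
This instance implements consensus in SS$(n+4)$, and in ESS it decides within $n+18$ rounds. It can be implemented so that, in every run of MS, each state and each message consists of one value and $O(\log n)$ bits.
\end{theorem}
\begin{IEEEproof}
Validity and agreement follow from Lemma~\ref{lem:safety}. If the stable period begins in round $g$, then by Lemma~\ref{lem:fast} the system is unanimous after round $u=g+n+3$. Everybody passes in the round $k\equiv0$ with $u+7\le k\le u+13$. So everybody decides by round $u+14=g+n+17$.

Capping $\level$ at $7$ changes no test. We store labels and negated stamps, including those in $\rank$ and $\low$, by their distance from the current round number. By Lemma~\ref{lem:age}, these distances are $O(n)$. The value inside a rank equals $\val$. The round number itself is then needed only modulo $7$.
\end{IEEEproof}

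Theorems~\ref{thm:window} and~\ref{thm:fast} remain true if processes halt when they decide, provided that the remaining processes still have a source in every round. A halted process then counts as crashed. The first decision implies unanimity, and after unanimity neither proof uses a stable source.

\section{Implementing consensus with finite memory} \label{sec:finite}

In our last instance, a label counts the moves of a process. We delete the variable $\level$ and keep all stamps equal to $0$. Labels are integers, initially $0$. The condition $\early()$ never holds, $\drop()$ holds if some $m\in M$ has $m.\lab\ge\lab+2$, and $\nextl()$ is $\lab+1$. Lemmas~\ref{lem:safety} and~\ref{lem:turn} and the remarks on calm rounds do not depend on the stamps and remain valid.

\begin{theorem} \label{thm:finite}
This instance implements consensus in ESS and decides within $8n$ rounds. It can be implemented so that each state and each message consists of one value and $O(1)$ bits.
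\end{theorem}
\begin{IEEEproof}
We show by induction that the labels of a round differ by at most two. Let $E$ be the greatest label of a round. If the label $E+1$ is created in it, then a holder of $E$ passes. So the source has the label $E$, and all holders of $E-2$ move. This completes the induction. The algorithm compares only labels of the same round, also inside ranks, so it suffices to store them modulo $5$.

Let $s$ be a source from round $g$ on, and let $E$ be the greatest label of round $g$. Until $s$ passes, its label is at most $E$ and all labels are at most $E+1$. Indeed, under these bounds only labels up to $E$ allow a pass, and only labels up to $E-1$ allow a drop. During this time each other process passes at most three times. A round without a pass is followed by a calm round, which has one. Hence $s$ passes within $6n-4$ rounds, and by Lemma~\ref{lem:turn} the system is unanimous one round later.

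From then on, all holders of the least label pass in every round, and nobody drops. The distance of a process from the least label stays the same if it passes and decreases otherwise. The sum of these distances is at most $2(n-1)$. So one of the next $2n-1$ rounds is a round in which everybody passes, and Lemma~\ref{lem:safety} completes the proof.
\end{IEEEproof}

\section{Lower bounds on stability, time and memory} \label{sec:lower}

In this section $n\ge2$, the values are $0$ and $1$, and the processes may know $n$ and have identifiers. We use runs without crashes in which all processes execute their rounds in lock-step. In a \emph{$q$-round}, every process receives all outstanding messages of this and earlier rounds, except that some processes other than $q$ may receive nothing from $q$. All processes other than $q$ are sources in such a round.

\begin{lemma} \label{lem:mobile}
For every algorithm that implements consensus in ESS, there are processes $q_1,q_2,\dots$ and an infinite execution such that for all $k\geq 1$:
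\begin{enumerate}
\item Round $k$ is a $q_k$-round.
\item After round $k$, no process other than $q_{k+1}$ has decided.
\item If $q_{k+1}=q_k$, then no other process receives anything from $q_k$ in round $k$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For a finite execution $X$ made of such rounds, let $D(X)$ be the value decided when, in all further rounds, everything is delivered. Two executions $X,X'$ of equal length form a \emph{critical pair for $q$} if $D(X)\ne D(X')$ and every process other than $q$ has the same initial value and the same deliveries in both. By agreement, none of these other processes has decided in $X$ or $X'$.

Changing the initial values from $0$ to $1$ one at a time yields, by validity, a critical pair of length $0$. Let $X,X'$ be critical for $q$, and enumerate the other processes. Let $X_i$ be $X$ followed by the $q$-round in which exactly the first $i$ of them receive nothing from $q$, and define $X'_i$ likewise. Then $D(X_0)=D(X)\neq D(X')=D(X'_0)$. So $D$ differs on two neighbors in the sequence
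\[
X_0,\dots,X_{n-1},X'_{n-1},\dots,X'_0 .
\]
If these are $X_{n-1}$ and $X'_{n-1}$, they are critical for $q$. Otherwise they are critical for another process.

We obtain for each $k\ge0$ a critical pair of length $k$, for a process that we call $q_{k+1}$. Each of its members extends a member of the previous pair. By K\"onig's lemma, there is an infinite execution whose prefixes all belong to these pairs. It has the three properties.
\end{IEEEproof}

\begin{theorem} \label{thm:nowindow}
No algorithm implements consensus among $n$ processes in SS$(n-1)$, even with identifiers and known $n$.
\end{theorem}
\begin{IEEEproof}
Such an algorithm would implement consensus in ESS. Take the execution of Lemma~\ref{lem:mobile}. If the sequence $q_k$ is not eventually constant, then all messages are eventually delivered and nobody ever decides.

Otherwise, let $r$ be minimal such that $q_k=q$ for all $k\ge r$. The other processes receive all messages of $q$ from the rounds before $r$, and none from later rounds. They cannot distinguish this execution from a run in which $q$ crashes before its broadcast of round $r$, and none of them decides.

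In both cases we have a run that violates termination. Any process outside $\{q_1,\dots,q_{n-1}\}$ is a source in its first $n-1$ rounds, so the run belongs to SS$(n-1)$.
\end{IEEEproof}

For the last theorem, the \emph{local state} of a process comprises everything that it retains from one round to the next. This includes stored messages, whether it has decided, and its identifier if it has one. The round number and $n$ are available for free.

\begin{theorem} \label{thm:memory}
Let an algorithm implement consensus among $n$ processes in ESS and decide within $T$ rounds. If at most $K$ local states can occur after round $T$, then
\[
T\ge n-1+\max(1,\,n/K).
\]
In particular, deciding within $n+c$ rounds requires at least $n/(c+1)$ local states.
\end{theorem}
\begin{IEEEproof}
We may assume that the algorithm discards late messages. Indeed, every finite prefix of a run of the modified algorithm is a prefix of a run of the original one in which the late messages are still in transit.

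Consider any execution of $2T$ rounds, each with a source, after which some process is undecided. No process is a source in $T$ consecutive rounds of it. Otherwise we could keep this process a source forever after these rounds, and everybody would have decided by the last of them.

Apply this to the first $2T$ rounds of the execution of Lemma~\ref{lem:mobile}. Every process $p$ occurs both among $q_1,\dots,q_T$ and among $q_{T+1},\dots,q_{2T}$. Let $T-a_p$ be its last index in the first half, and let $T+1+b_p$ be its first index in the second half. The $a_p$ are distinct nonnegative integers, and so are the $b_p$. Hence
\[
\sum_p(a_p+b_p)\ge n(n-1).
\]

Let $p$ and $p'$, possibly equal, have the same state after round $T$. Exchange their roles in rounds $T+1,\dots,2T$. The resulting execution still ends with an undecided process, and $p$ is a source in $a_p+b_{p'}$ consecutive rounds of it. Therefore $a_p+b_{p'}\le T-1$.

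Group the processes by their state after round $T$. In a group $G$ of size $m$, the largest $a_p$ and the largest $b_p$ add up to at most $T-1$. By distinctness,
\[
\sum_{p\in G}(a_p+b_p)\le m(T-1)-m(m-1)=m(T-m).
\]
Summing over the groups gives $n(n-1)\le nT-\sum_G|G|^2$. There are at most $K$ groups, so $\sum_G|G|^2\ge\max(n,n^2/K)$, and the bound follows.
\end{IEEEproof}

\section{Conclusions}

With a source in every round, the shortest stable period that makes consensus solvable has exactly $n$ rounds, whether or not the processes have identifiers or know $n$. In ESS, the optimal decision time is $n+O(1)$, and for binary values $\Theta(\log n)$ bits of memory are necessary and sufficient to attain it. Constant memory costs only a constant factor in time, and by Theorem~\ref{thm:memory} this factor is greater than one.

We have not determined the additive constant in the optimal decision time, which lies between $0$ and $18$. Also, the labels of Section~\ref{sec:window} can grow with the length of the unstable period. We do not know whether exactly $n$ stable rounds suffice with logarithmic memory.

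\end{document}
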